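\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=28mm]{geometry}

\let\rel\mathbf
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\val}{val}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\Eq}{\mathsf{eq}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Right adjoints to central Pultr functors]{Right adjoints to central Pultr functors:\\ a dichotomy and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central Pultr functor always has a left adjoint in the homomorphism preorder of finite relational structures, and sometimes it has a right adjoint too. We show that it is undecidable when this happens. This holds already for digraph functors that satisfy the necessary condition of Foniok and Tardif; in particular, that condition is not sufficient. For templates made of trees, we determine exactly which vertex gadgets guarantee a right adjoint. Among oriented trees, these are the stars. Our results also settle the role of the two assumptions in the sufficient condition of Dalmau, Krokhin, and Opr\v{s}al. Injectivity of the template can be dropped, whereas the bound of one vertex on the overlaps cannot be relaxed even to one edge.
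\end{abstract}

\maketitle

\section{Introduction}

Finite relational structures are preordered by the existence of a homomorphism, written $\rel A\to\rel B$. Two monotone constructions $\Lambda$ and $\Gamma$ are \emph{adjoint} when $\Lambda(\rel A)\to\rel B$ is equivalent to $\rel A\to\Gamma(\rel B)$. The standard examples go back to Pultr \cite{Pul70}: $\Lambda$ replaces each vertex by a gadget $\rel P$ and each $R$-edge by a gadget $\rel Q_R$, and $\Gamma$ is the corresponding pp-construction, or \emph{central Pultr functor}. Some of these functors $\Gamma$, such as the arc graph, have a right adjoint of their own. This makes them useful as reductions between promise constraint satisfaction problems \cite{KOWZ23}, and it raises the problem of telling which central Pultr functors have a right adjoint.

Foniok and Tardif \cite{FT15} posed this problem for digraphs. They proved that if $\Gamma$ has a right adjoint, then $\Lambda$ sends every tree to a structure homomorphically equivalent to a tree, and they asked about the converse. They constructed the adjoint when $\rel P$ is a vertex or an arc and $\rel Q$ is a tree. Dalmau, Krokhin, and Opr\v{s}al \cite{DKO24} carried this over to all signatures. They deduced that a right adjoint exists whenever all gadgets are trees, the maps from $\rel P$ to $\rel Q_R$ are injective, and their images pairwise share at most one vertex. They repeated the question of Foniok and Tardif, expected the assumption on the images to be removable, and asked whether every central Pultr functor with a right adjoint can be defined using injective maps.

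We show that the characterisation problem has no effective solution. The existence of a right adjoint is undecidable, even for digraph functors that are promised to satisfy the condition of Foniok and Tardif (Theorem~\ref{thm:undecidable}). So that condition is not sufficient, and no decidable condition can be added to it to obtain a characterisation. Two small counterexamples are given in Section~\ref{sec:prelude}.

When all gadgets are trees, we give an exact answer in terms of the vertex gadget. Every such template built on $\rel P$ has a right adjoint if and only if $\rel P$ is \emph{stratified}, which is an easily tested property of its paths with three edges (Theorem~\ref{thm:dichotomy}). The positive half only needs the overlapping parts of the copies of $\rel P$ to be stratified (Theorem~\ref{thm:positive}). It thus contains the theorem of \cite{DKO24} and removes its injectivity assumption. The negative half needs only injective maps and overlaps of a single edge, so the other assumption is essential. The question about injective maps also has a negative answer (Section~\ref{sec:injective}).

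In related work, ten Cate, Dalmau, and Opr\v{s}al \cite{CDO23} construct right adjoints to functors defined by Datalog programs, and give a tree-shaped program that has none. Their example is recursive and is not a Pultr functor. Other ideas that we borrow are credited where they are used.

\section{Preliminaries}

\subsection{Structures, trees, and walks}

All signatures and structures are finite, including the values of adjoints, and a structure may be empty. Elements are called \emph{vertices}, tuples in relations are called \emph{edges}, and $+$ denotes disjoint union. The structure $\rel V_1$ is a single vertex without edges, and $\rel S_1$ is a single $S$-edge on $\ar S$ distinct vertices.

A \emph{port} is a pair $(S,i)$, where $S$ is a symbol and $1\le i\le\ar S$. The \emph{incidence graph} of a structure is the bipartite multigraph that joins each $S$-edge to its $i$-th entry, for every $i$. We say that the edge \emph{has port $(S,i)$} at that vertex. Homomorphisms induce port-preserving maps of incidence graphs. A structure is a \emph{tree} or a \emph{forest} if its incidence graph is one. Subtrees are nonempty and need not be induced. A vertex is \emph{inner} if it lies in at least two edges.

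A walk in a digraph may use arcs in either direction. Its \emph{pattern} is the oriented path with the same sequence of forward and backward steps. A digraph is \emph{levelled} if its vertices carry integer levels that increase by one along each arc. A homomorphism from a connected levelled digraph to a levelled digraph shifts all levels by the same amount.

For $2\le j<c$, let $\rel Z_{c,j}$ be the oriented path with $j$ forward arcs, one backward arc, and $c+1-j$ forward arcs. It leads from its \emph{bottom} at level $0$ to its \emph{top} at level $c$, and its other vertices lie strictly between these levels. A homomorphism $\rel Z_{c,j}\to\rel Z_{c,k}$ preserves both ends. As the lengths agree, it follows that $j=k$ and the homomorphism is the identity.

\subsection{Pultr functors and their adjoints}

A \emph{$(\sigma,\tau)$-Pultr template} consists of a $\sigma$-structure $\rel P$, the \emph{vertex gadget}, and, for each $\tau$-symbol $R$, a $\sigma$-structure $\rel Q_R$ with homomorphisms $\epsilon_{i,R}\colon\rel P\to\rel Q_R$ for $1\le i\le\ar R$. It is \emph{injective} if all $\epsilon_{i,R}$ are, and it is a \emph{tree template} if $\rel P$ and all $\rel Q_R$ are trees.

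The structure $\Lambda(\rel G)$ is glued from a copy of $\rel P$ for each vertex of $\rel G$ and a copy of $\rel Q_R$ for each $R$-edge; the map $\epsilon_{i,R}$ attaches the latter to the copy of $\rel P$ at the $i$-th entry. The structure $\Gamma(\rel A)$ has domain $\hom(\rel P,\rel A)$ and relations
\[
 R^{\Gamma(\rel A)}=\{(q\epsilon_{1,R},\dots,q\epsilon_{\ar R,R})\mid q\colon\rel Q_R\to\rel A\}.
\]
Then $\Lambda(\rel G)\to\rel A$ if and only if $\rel G\to\Gamma(\rel A)$ \cite{Pul70}. A \emph{right adjoint} of $\Gamma$, or of the template, assigns to each $\rel B$ a structure $\Omega(\rel B)$ such that
\[
 \Gamma(\rel A)\to\rel B\iff\rel A\to\Omega(\rel B)\qquad\text{for all }\rel A.
\]
Such an $\Omega$ is automatically monotone. For comparison, we state the two known conditions. Our proofs use neither of them.

\begin{theorem}[{\cite[Theorem 2.5]{FT15}; see \cite{DKO24} for general signatures}]\label{thm:FT}
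If $\Gamma$ has a right adjoint, then $\Lambda(\rel T)$ is homomorphically equivalent to a tree for every tree $\rel T$.
\end{theorem}

We call this conclusion the \emph{Foniok--Tardif condition}.

\begin{theorem}[{\cite[Section 7]{DKO24}}]\label{thm:DKO}
An injective tree template has a right adjoint if, for all $R$ and $i\ne j$, the images of $\epsilon_{i,R}$ and $\epsilon_{j,R}$ share at most one vertex.
\end{theorem}

\section{Prelude: Two exponential functors}\label{sec:prelude}

The Foniok--Tardif condition overlooks the following obstruction, which we will use again in Section~\ref{sec:undecidable}.

\begin{lemma}\label{lem:join}
Suppose that $\Gamma$ has a right adjoint, $\rel G$ is connected, and $\Lambda(\rel G)=\rel X+\rel Y$. Then $\rel X\to\rel Y$ or $\rel Y\to\rel X$.
\end{lemma}

\begin{proof}
Let $\rel B=\Gamma(\rel X)+\Gamma(\rel Y)$. Both $\rel X$ and $\rel Y$ map to $\Omega(\rel B)$, so $\Lambda(\rel G)$ does too. Hence $\rel G\to\Gamma\Lambda(\rel G)\to\rel B$. Being connected, $\rel G$ maps to one summand, say to $\Gamma(\rel X)$. Then $\Lambda(\rel G)\to\rel X$.
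\end{proof}

For a fixed digraph $\rel H$, the product $\rel G\mapsto\rel G\times\rel H$ is a left Pultr functor, and its central functor is the exponential $\rel A\mapsto\rel A^{\rel H}$. If $\rel H$ contains a directed cycle, then every oriented tree $\rel T$ maps to $\rel H$, and so $\rel T\times\rel H$ is homomorphically equivalent to $\rel T$.

\begin{example}
Let $\rel H$ be the disjoint union of the directed cycles of lengths $2$ and $3$. Then $\rel A\mapsto\rel A^{\rel H}$ satisfies the Foniok--Tardif condition. It has no right adjoint, by Lemma~\ref{lem:join} applied to a loop.
\end{example}

Connected gadgets do not repair the condition.

\begin{example}
Let $\Gamma(\rel A)=\delta(\rel A^{\rel K_3})$, where $\delta$ is the arc graph and $\rel K_3$ is the symmetric triangle. The gadgets are the products of $\rel K_3$ with the directed paths of lengths $1$ and $2$, and both are connected. The left Pultr functor of $\delta$ sends trees to trees, so the Foniok--Tardif condition holds.

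Let $\rel A_n$ be the symmetric digraph obtained from $\rel K_n$ by replacing each edge with a path of length $3$. Triples $x,y$ are adjacent in $\rel A_n^{\rel K_3}$ when $x_i$ is adjacent to $y_j$ for all $i\ne j$. The closed walk $x_1y_2x_3y_1x_2y_3$ must backtrack, as the girth is at least $9$. So one triple has a repeated entry, and this entry is adjacent to all entries of the other. Choosing an entry of each triple, a repeated one if possible, thus gives a homomorphism to $\rel A_n$. Therefore
\[
 \Gamma(\rel A_n)\to\rel A_n^{\rel K_3}\to\rel A_n\to\rel K_3 .
\]
If $\Omega$ existed, every $\rel A_n$ would map to $\Omega(\rel K_3)$. For large $n$, two vertices of $\rel K_n$ would be identified, giving $\rel K_3\to\Omega(\rel K_3)$. This is impossible, because $\Gamma(\rel K_3)$ has a loop.
\end{example}

\section{Colouring problems}\label{sec:colouring}

A homomorphism $\Gamma(\rel A)\to\rel B$ colours the homomorphisms $\rel P\to\rel A$ subject to local constraints. We will simplify such problems step by step, which requires colouring several trees at once.

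\begin{definition}
A \emph{colouring problem} over $\sigma$ has finitely many sorts and constraints. A \emph{sort} $a$ is a $\sigma$-tree $\rel P_a$, its \emph{shape}, with a finite nonempty set $B_a$ of colours. A \emph{constraint} is a $\sigma$-tree $\rel Q$, its \emph{shape}, with homomorphisms $\epsilon_i\colon\rel P_{a_i}\to\rel Q$ for $1\le i\le k$ and a relation $\rho\subseteq B_{a_1}\times\dots\times B_{a_k}$.

A \emph{solution} on $\rel A$ is a family of maps $c_a\colon\hom(\rel P_a,\rel A)\to B_a$ such that
\[
 (c_{a_1}(q\epsilon_1),\dots,c_{a_k}(q\epsilon_k))\in\rho
\]
for every constraint and every $q\colon\rel Q\to\rel A$. Two problems are \emph{equivalent} if they are solvable on the same structures. A problem is \emph{representable} if, for some $\rel D$, it is solvable exactly on the structures that map to $\rel D$.
\end{definition}

We allow $k=0$ and $\rho=\emptyset$, which says that $\rel Q\not\to\rel A$.

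\begin{definition}\label{def:stratified}
A \emph{three-edge path} in a tree is a path $x,u,e,v,y$ in its incidence graph, where $x,e,y$ are edges. Its \emph{type} is $(\alpha,\beta,\gamma)$, where $\alpha$ is the port of $x$ at $u$, $\beta$ is the port of $e$ at $u$, and $\gamma$ is the port of $y$ at $v$. We call $\beta$ the \emph{middle port}.

A nonempty set $W$ of ports is \emph{self-supporting} for a family of trees if, for each $\beta\in W$, some member has a three-edge path of type $(\alpha,\beta,\gamma)$ with $\alpha,\gamma\in W$. A family, or a single tree, is \emph{stratified} if it has no self-supporting set.
\end{definition}

This can be tested in polynomial time by repeatedly discarding unsupported ports. A \emph{star}, that is, a tree whose edges have a common vertex, is stratified. So is a path whose edges have distinct symbols. For digraphs, any three-edge path, read in both directions, makes the set of both ports self-supporting. Hence the stratified oriented trees are exactly the stars.

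\begin{theorem}\label{thm:colouring}
A colouring problem is representable if the shapes of its sorts form a stratified family.
\end{theorem}

We prove this in three lemmas. The first is a version of the familiar splitting of forbidden patterns at cut vertices \cite{FV98,KN08}. The second is essentially the case treated in \cite[Sections 5 and 6]{DKO24}.

\begin{lemma}\label{lem:cut}
Let the shape of a constraint be the union of subtrees $\rel Q_1,\rel Q_2$ that intersect in a subtree $\rel J$. Suppose that each $\epsilon_i$ is assigned to one of $\rel Q_1,\rel Q_2$ that contains its image. Then we obtain an equivalent problem by adding a sort of shape $\rel J$ and replacing the constraint with two constraints of shapes $\rel Q_1$ and $\rel Q_2$. Each of these uses the maps assigned to it and the inclusion of $\rel J$.
\end{lemma}

\begin{proof}
Let $I$ index the maps assigned to $\rel Q_1$. The new colours are the subsets $X$ of $\prod_{i\in I}B_{a_i}$. The first constraint says that its tuple of old colours lies in $X$. The second says that its tuple of old colours, combined with any member of $X$, lies in $\rho$. Together they imply the old constraint.

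Conversely, given an old solution, colour $s\colon\rel J\to\rel A$ by the set of tuples $(c_{a_i}(q_1\epsilon_i))_{i\in I}$, where $q_1\colon\rel Q_1\to\rel A$ extends $s$. The first constraint clearly holds. The second holds because homomorphisms on $\rel Q_1$ and $\rel Q_2$ that agree on $\rel J$ combine to one on the union.
\end{proof}

We refer to this operation as \emph{cutting along $\rel J$}.

\begin{lemma}\label{lem:base}
A colouring problem is representable if the shape of each sort has at most one edge.
\end{lemma}

\begin{proof}
Cut along inner vertices until the shape of every constraint has at most one edge. A vertex of $\rel D$ is a choice of colours for all sorts of shape $\rel V_1$ that satisfies the constraints of shape $\rel V_1$. A tuple of such vertices is an $S$-edge if some choice of colours for the sorts of shape $\rel S_1$, together with the tuple, satisfies all constraints of shape $\rel S_1$. No constraint involves two edges, so the problem is solvable on $\rel A$ exactly when $\rel A\to\rel D$.
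\end{proof}

A port is \emph{active} in a problem if some edge has that port at an inner vertex, in the shape of some sort.

\begin{lemma}\label{lem:port}
Suppose that $\beta$ is not the middle port of a three-edge path in the shape of any sort. Then there is an equivalent problem in which $\beta$ is not active, and in which the shape of each sort is a single edge or a subtree of the shape of an old sort.
\end{lemma}

\begin{proof}
Let $\beta=(S,i)$. Call an edge of $\rel P_a$ a \emph{$\beta$-leaf} if it has port $\beta$ at an inner vertex. By assumption, its other vertices are not inner. Deleting all $\beta$-leaves, with these other vertices, leaves a subtree $\rel P'_a$.

Let $e$ be an $S$-edge of a tree $\rel Q$, and let $u$ be its $i$-th entry. Removing the incidence between $u$ and $e$ splits the incidence graph into the side of $u$ and the side of $e$. Let $\rel Q_e^-$ be the subtree formed by the side of $u$ together with $e$ and its vertices. Let $\rel Q_e^+$ be formed by the side of $e$ together with $u$. These subtrees cover $\rel Q$ and intersect in $e$. We claim that each $\epsilon\colon\rel P_a\to\rel Q$ satisfies one of the following:
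\begin{itemize}
\item[$(-)$] its image lies in $\rel Q_e^-$, and only $\beta$-leaves are mapped to $e$;
\item[$(+)$] its image lies in $\rel Q_e^+$, and no $\beta$-leaf is mapped to $e$.
\end{itemize}
Indeed, delete from the incidence graph of $\rel P'_a$ the vertices at which an edge of $\rel P'_a$ has port $\beta$. None of them is inner in $\rel P_a$. What remains is therefore connected, and contains all edges of $\rel P'_a$ and the inner vertex of every $\beta$-leaf. It has no incidence with port $\beta$, so it is mapped into one side. The side of $u$ gives $(-)$. The side of $e$ gives $(+)$, because $e$ has port $\beta$ only at $u$.

By the claim, we may cut a constraint along any of its $S$-edges. We do so as long as both parts have fewer edges than the whole. Afterwards, every $S$-edge $e$ of every constraint satisfies $\rel Q_e^-=e$ or $\rel Q_e^+=e$.

Let $c$ be a solution on $\rel A$. View an $S$-edge $f$ of $\rel A$ as a homomorphism $\rel S_1\to\rel A$. Its \emph{profile} is the list of colours $c_a(f\eta)$ over all sorts $a$ and all $\eta\colon\rel P_a\to\rel S_1$. Profiles lie in a finite set $\Theta$ that does not depend on $\rel A$. Choose one representative among the $S$-edges with a given profile and a given $i$-th entry, and write $f^*$ for the representative of $f$. For $h\colon\rel P_a\to\rel A$, obtain $h^*$ by replacing the image $f$ of each $\beta$-leaf with $f^*$. We show that $c_a^*(h)=c_a(h^*)$ is again a solution.

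Take a constraint and $q\colon\rel Q\to\rel A$. Obtain $q^*$ by replacing $q(e)$ with $q(e)^*$ for all $S$-edges with $\rel Q_e^+=e$. This is a homomorphism, since each altered vertex lies in only one edge. It suffices to prove that
\[
 c_a((q\epsilon)^*)=c_a(q^*\epsilon)
\]
for each map $\epsilon\colon\rel P_a\to\rel Q$ of the constraint.

Suppose first that the image of $\epsilon$ lies in an $S$-edge $e$. Then $\epsilon$ amounts to some $\eta\colon\rel P_a\to\rel S_1$, and by the claim all or none of the edges of $\rel P_a$ are $\beta$-leaves. So each of $(q\epsilon)^*$ and $q^*\epsilon$ equals $q(e)\eta$ or $q(e)^*\eta$, and these have the same colour. Otherwise, consider any $S$-edge $e$ in the image. If $\rel Q_e^+=e$, then $(+)$ fails, so all preimages of $e$ are $\beta$-leaves. If not, then $\rel Q_e^-=e$ and $(-)$ fails, so none of them is. Hence $(q\epsilon)^*=q^*\epsilon$.

The colour $c_a^*(h)$ depends only on the restriction of $h$ to $\rel P'_a$ and on the profiles of the images of the $m_a$ many $\beta$-leaves. Accordingly, we replace each sort $a$ by a sort of shape $\rel P'_a$ whose colours are the functions $\Theta^{m_a}\to B_a$, and add a sort of shape $\rel S_1$ with colours $\Theta$. In every constraint, each old colour is now computed by evaluating such a function at the colours of the $\beta$-leaves. A new solution gives an old one by evaluation. An old solution gives a new one through $c^*$, with arbitrary values at arguments that do not occur.
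\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colouring}]
We use induction on the number of active ports. If there is none, Lemma~\ref{lem:base} applies. Otherwise, the set of active ports is not self-supporting. All ports in the type of a three-edge path are active, so some active port is never a middle port. Lemma~\ref{lem:port} makes it inactive, and creates no new active ports or types of three-edge paths.
\end{proof}

\section{Adjoints to functors with stratified overlaps}\label{sec:positive}

Theorem~\ref{thm:colouring} already gives a right adjoint when $\rel P$ is stratified. In fact, only those parts of $\rel P$ that take part in overlaps matter.

\begin{definition}
In a tree template, consider the non-unary edges of $\rel P$ whose image under $\epsilon_{i,R}$ is also an edge of the image of some $\epsilon_{j,R}$ with $j\ne i$. If there are any, the smallest subtree of $\rel P$ containing them is the \emph{contact tree} of $\epsilon_{i,R}$.
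\end{definition}

\begin{theorem}\label{thm:positive}
A tree template has a right adjoint if its contact trees form a stratified family.
\end{theorem}

If the images pairwise share at most one vertex, there are no contact trees. This gives the first part of the following corollary.

\begin{corollary}\label{cor:positive}
Theorem~\ref{thm:DKO} holds without injectivity. Moreover, every tree template with a stratified vertex gadget has a right adjoint.
\end{corollary}

We handle non-injective maps by folding, in the manner of Stallings \cite{Sta83}. By a \emph{quotient} of $\rel P$ we mean a homomorphism from $\rel P$ to a tree that is surjective on vertices and on edges.

\begin{lemma}\label{lem:fold}
Let $\rel P$ be a tree without unary edges. Every $h\colon\rel P\to\rel A$ factors as $h=h_0\pi$, where $\pi\colon\rel P\to\rel T$ is a quotient with the following property. Whenever $h=q\epsilon$ for a quotient $\epsilon\colon\rel P\to\rel Q$ and some $q\colon\rel Q\to\rel A$, there is $\theta\colon\rel Q\to\rel T$ with $\pi=\theta\epsilon$ and $q=h_0\theta$.
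\end{lemma}

\begin{proof}
Choose the factorisation so that $\rel T$ has as few edges as possible. If two edges had the same port at a common vertex and the same image under $h_0$, identifying them entrywise would give a smaller tree. So $h_0$ is locally injective on the incidence graph, and sends non-backtracking walks to non-backtracking walks.

Suppose that $\epsilon(x)=\epsilon(y)$, and let $\omega$ be the path from $x$ to $y$ in the incidence graph of $\rel P$. Then $\epsilon(\omega)$ is a closed walk in a tree, so deleting backtracks reduces it to a trivial walk. The same follows for $h(\omega)$. Now $h_0$ sends the reduced form of $\pi(\omega)$ to the reduced form of $h(\omega)$, and hence $\pi(x)=\pi(y)$. Thus $\pi=\theta\epsilon$ for some map $\theta$. As $\epsilon$ is a quotient, $\theta$ is a homomorphism and $q=h_0\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
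Fix $\rel B$. If $\rel B$ is empty, then $\Gamma(\rel A)\to\rel B$ says that $\rel P\not\to\rel A$, and Lemma~\ref{lem:base} applies. Otherwise it is a colouring problem with one \emph{main} sort, of shape $\rel P$ and with colours $B$, and one constraint for each $R$. We must show that this problem is representable.

We may delete the unary edges from $\rel P$, keeping them in each $\rel Q_R$. This only adds homomorphisms whose colour no constraint reads. By Lemma~\ref{lem:base}, we may assume that some edge remains. We now eliminate the main sort in three steps.

\emph{Step 1.} Consider the finest partition of the edges of a constraint in which each image of $\rel P$ lies within one class. If there are several classes, some vertex $v$ lies in edges of two classes. Let $K$ be one of these. Split the branches at $v$ according to whether their edge at $v$ belongs to $K$. No image of $\rel P$ has edges on both sides, since it would then contain an edge at $v$ from each. So we can cut along $v$. We repeat this until each constraint has at most one class. All new sorts have shape $\rel V_1$.

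\emph{Step 2.} Consider a constraint that uses the main sort through $\epsilon_1,\dots,\epsilon_k$, where $k\ge1$. Its shape is now the union of their images $\rel I_1,\dots,\rel I_k$, and these are connected under the relation of sharing an edge. If $k\ge2$, each $\epsilon_i$ has a contact tree $\rel C_i$, and $\rel J_i=\epsilon_i(\rel C_i)$ contains all shared edges of $\rel I_i$. Therefore
\[
 \rel Q^{(i)}=\rel J_1\cup\dots\cup\rel J_i\cup\rel I_{i+1}\cup\dots\cup\rel I_k
\]
is a subtree, with $\rel Q^{(i-1)}=\rel I_i\cup\rel Q^{(i)}$ and $\rel I_i\cap\rel Q^{(i)}=\rel J_i$. For $i=1,\dots,k$, cut $\rel Q^{(i-1)}$ along $\rel J_i$. Assign $\epsilon_i$ to $\rel I_i$, each vertex sort to a side containing its image, and all other maps to $\rel Q^{(i)}$. Composition with $\epsilon_i$ embeds $\hom(\rel J_i,\rel A)$ in $\hom(\rel C_i,\rel A)$, so we may give the new sort the shape $\rel C_i$.

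\emph{Step 3.} Now each constraint that uses the main sort uses it once, through a quotient $\epsilon\colon\rel P\to\rel Q$. Replace all these constraints by one new constraint for each of the finitely many quotients $\pi\colon\rel P\to\rel T$, taken up to isomorphism. Its shape is $\rel T$. It says that some single $b\in B$ satisfies all the replaced constraints for which $\pi=\theta\epsilon$ with $\theta\colon\rel Q\to\rel T$, where the colours of their other sorts are read through $\theta$.

The old constraints imply the new ones. Conversely, take a solution of the new problem and $h\colon\rel P\to\rel A$. Factor $h=h_0\pi$ by Lemma~\ref{lem:fold}, and give $h$ a colour $b$ supplied by the constraint for $\pi$ at $h_0$. By that lemma, this satisfies every old constraint at every $q$ with $q\epsilon=h$.

The main sort can now be dropped. The remaining shapes are vertices and contact trees, so Theorem~\ref{thm:colouring} applies.
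\end{proof}

\subsection{Example: A template that cannot be made injective}\label{sec:injective}

Let $\sigma$ have binary symbols $E,F$ and a unary symbol $M$. Let $\rel P$ consist of the $F$-edges $(r,a)$ and $(r,b)$. The signature $\tau$ has unary symbols $U,N$ and binary symbols $E_z$ for $z\in\{r,a,b\}$. We obtain $\rel Q_U$ from $\rel P$ by identifying $a$ with $b$, and $\rel Q_N$ by putting $r$ into $M$. The gadget $\rel Q_{E_z}$ consists of two disjoint copies of $\rel P$ and an $E$-edge from $z$ in the first to $r$ in the second. With the evident maps, this template has a right adjoint by Corollary~\ref{cor:positive}. The following answers the question in \cite[Section 8]{DKO24}.

\begin{proposition}
No injective template has a central functor $\Gamma'$ such that $\Gamma'(\rel A)$ and $\Gamma(\rel A)$ are homomorphically equivalent for all $\rel A$.
\end{proposition}

\begin{proof}
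Suppose that one does. By adjunction, $\Lambda'(\rel G)$ and $\Lambda(\rel G)$ are homomorphically equivalent for all $\rel G$. Let $n$ exceed the number of edges of its gadget $\rel Q'_U$. Let $\rel G$ be the tree formed by directed paths of lengths $1,\dots,2n$ that start at a common vertex $u$ and end in $N$. The first edge is an $E_a$-edge on the $n$ shorter paths and an $E_b$-edge on the others. All later edges are $E_r$-edges. Obtain $\rel G^+$ by putting $u$ into $U$.

A \emph{ray} is a directed $E$-walk together with an $M$-edge at its end. Exactly one vertex of $\Lambda(\rel G^+)$ starts rays of different lengths. It starts one ray of each length $1,\dots,2n$, and these are edge-disjoint. By homomorphic equivalence, some vertex of $\Lambda'(\rel G^+)$ also starts edge-disjoint rays of all these lengths.

By injectivity, $\Lambda'(\rel G^+)$ arises from $\Lambda'(\rel G)$ by adding vertices and fewer than $n$ edges, without identifications. So $\Lambda'(\rel G)$ contains rays of lengths $i\le n<j$ with a common start. But $\Lambda(\rel G)$ contains no such pair.
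\end{proof}

\section{Tree templates without adjoints}\label{sec:negative}

The second part of Corollary~\ref{cor:positive} is best possible in every signature $\sigma$.

\begin{theorem}\label{thm:dichotomy}
For a $\sigma$-tree $\rel P$, the following are equivalent, where $\tau$ ranges over all signatures.
\begin{enumerate}
\item $\rel P$ is stratified.
\item Every tree template with vertex gadget $\rel P$ has a right adjoint.
\item Every injective tree template with vertex gadget $\rel P$, in which the images of $\epsilon_{i,R}$ and $\epsilon_{j,R}$ share at most one non-unary edge for all $R$ and $i\ne j$, has a right adjoint.
\end{enumerate}
In particular, an oriented tree has these properties if and only if it is a star.
\end{theorem}

It remains to show that (3) fails when (1) does. We construct trees whose edges have integer values, and a colouring problem that computes the successor relation on the edges at a vertex from the same relation one level below. The resulting contradiction needs arbitrarily many branches at the root, which no finite target can account for.

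\subsection{Trees and labels}

Let $W$ be self-supporting for $\rel P$. For each $\beta\in W$, fix a three-edge path $x,u,e,v,y$ in $\rel P$ of type $(\alpha(\beta),\beta,\gamma(\beta))$ with $\alpha(\beta),\gamma(\beta)\in W$. Let $\beta'$ be the port of $e$ at $v$. Note that no port in $W$ belongs to a unary symbol. As $W$ is finite, we can fix $p\ge1$ such that the iterates of $\alpha$ satisfy $\alpha^p=\alpha^{2p}$.

We define rooted trees $\rel T_n$. For $n<0$, the tree is a single vertex. For $n\ge0$, the root has one edge of \emph{kind} $\beta$ and \emph{value} $k$ for each $\beta\in W$ and $0\le k\le n$. This edge has port $\beta$ at the root, and its vertex at port $\beta'$ is the root of a copy of $\rel T_{k-p-1}$. An edge \emph{hangs} at its vertex nearest to the root. It is \emph{last} if it has the largest value among the edges hanging there, and \emph{top} if it is last and hangs at the root.

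Give the root a special label, regarded as having depth $0$. Label any other vertex by its depth modulo $3$ and by the following data on the edge $e$ above it: the port of $e$ at the vertex, the number $\min(\val e,2p+1)$, and whether $e$ is last or top. The labels come from a finite set $L$ that does not depend on $n$, and the vertices of an edge have distinct labels.

Next we force the labels using only the signature $\sigma$. Fix a non-unary symbol $S$. Choose distinct paths $\rel Z_\lambda=\rel Z_{c,j(\lambda)}$ for $\lambda\in L$, where $c$ exceeds $|L|+2$ and all arities. Let $\rel G_\lambda$ be the structure on the vertices of $\rel Z_\lambda$ in which each relation contains all tuples with distinct entries, except for the $S$-tuples whose first two entries form an arc of $\rel Z_\lambda$. Let $\rel H$ be the structure on $L$ with all tuples with distinct entries as edges, and with $\rel G_\lambda$ attached by its bottom vertex to each $\lambda$. Obtain $\rel A_n$ from $\rel T_n$ by attaching, in the same way, a copy of $\rel G_\lambda$ to each vertex labelled $\lambda$.

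\begin{lemma}\label{lem:labels}
There is exactly one homomorphism $\rel A_n\to\rel H$. It sends the vertices of $\rel T_n$ to their labels, and all other vertices outside $L$.
\end{lemma}

\begin{proof}
The labelling and the inclusions $\rel G_\lambda\to\rel H$ form such a homomorphism. Consider any homomorphism $\rel G_\lambda\to\rel H$. Any two vertices of $\rel G_\lambda$ lie in a common edge. So the map is injective, and its image lies in $L$ or in one $\rel G_\mu$. By size, it is a bijection onto some $\rel G_\mu$. It sends non-arcs of $\rel Z_\lambda$ to non-arcs of $\rel Z_\mu$, and the two paths have equally many arcs. It is therefore an isomorphism of these paths, so $\mu=\lambda$ and the map is the inclusion.
\end{proof}

\subsection{The colouring problem}

The problem $\Pi$ has a sort of shape $\rel V_1$ with colours $H$. For each symbol, a constraint with one edge requires this colouring to preserve that relation. For each $\beta\in W$, there are also two Boolean sorts $\Succ_\beta$ and $\Eq_\beta$. Their shapes are the subtrees $x\cup e$ and $x\cup e\cup y$ of $\rel P$ on the path fixed for $\beta$. We write their colours as $\Succ(x,e)$ and $\Eq(x,e,y)$, since the subscript is the kind of $e$.

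For edges $z,z'$ of the same kind $\kappa$ hanging at the same vertex, let $z\leadsto z'$ abbreviate
\[
 \bigwedge_{0\le i<p}\Succ(z_i,z_{i+1})\ \wedge\bigwedge_{0\le i<2p}\Succ(z'_i,z'_{i+1}),
 \qquad\text{where } z_0=z'_0,\ z_p=z,\ z'_{2p}=z'.
\]
The auxiliary edges hang at that vertex too. The kind of $z_i$ is $\alpha^{p-i}(\kappa)$ and that of $z'_i$ is $\alpha^{2p-i}(\kappa)$, which is consistent by the choice of $p$. The intended meaning is $\val z'=\val z+p$.

For each $\beta\in W$ we impose five rules. In them, $e$ has kind $\beta$, and $x,x'$ have kind $\alpha(\beta)$ and hang at the same vertex as $e$. The edges $y,y'$ have kind $\gamma(\beta)$ and hang at the vertex where $e$ has port $\beta'$.
\begin{itemize}
\item[(R1)] If $\val e=\val x+1\le2p$, then $\Succ(x,e)$.
\item[(R2)] If $\val x=\val y\le2p$, then $\Eq(x,e,y)$.
\item[(R3)] If $\Eq(x,e,y)$, $x\leadsto x'$, and $y\leadsto y'$, then $\Eq(x',e,y')$.
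\item[(R4)] If $\Eq(x,e,y)$, $y$ is last, and $x\leadsto x'$, then $\Succ(x',e)$.
\item[(R5)] If $e$ is top, then $\Succ(x,e)$ is false.
\end{itemize}

Formally, each rule is a constraint. Its shape is the rooted tree formed by the edges in the rule, including the auxiliary ones, all taken distinct. It reads the Boolean colours in the rule and the colours of all its vertices. It is \emph{triggered} if all vertex colours are labels and, in each edge, the recorded depth increases by one modulo $3$ from the vertex where the edge hangs to its other vertices. An untriggered constraint is satisfied. A triggered one imposes the rule, with the data on each edge read from the label of its first lower vertex.

Under the colouring of Lemma~\ref{lem:labels}, a constraint is triggered exactly when its shape is mapped into $\rel T_n$ in a way that respects where the edges hang. Kinds are then preserved, because ports are. So the rules have their literal meaning on $\rel A_n$ and on its substructures.

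\begin{lemma}\label{lem:unsolvable}
For $n\ge1$, the problem $\Pi$ has no solution on $\rel A_n$.
\end{lemma}

\begin{proof}
Suppose that there is a solution. Its vertex colouring is that of Lemma~\ref{lem:labels}. We show by induction on $k$ that $\Succ(x,e)$ holds whenever $x,e$ hang at the same vertex, have kinds $\alpha(\beta),\beta$, and have values $k-1,k$. For $k=n$, this contradicts (R5).

The case $k\le2p$ is (R1), so let $k>2p$. Suppose that $z,z'$ have the same kind, hang at the same vertex, and have values $j,j+p$, where $p\le j$ and $j+p<k$. Then $z\leadsto z'$ holds by induction, with $z_i$ and $z'_i$ of value $j-p+i$.

Let $x_j$ be the edge of kind $\alpha(\beta)$ and value $j$ that hangs beside $e$. For $0\le j\le k-p-1$, let $y_j$ be the edge of kind $\gamma(\beta)$ and value $j$ directly below $e$. Then $\Eq(x_j,e,y_j)$ holds for all these $j$: by (R2) if $j\le2p$, and by (R3) from the case $j-p$ otherwise. Finally, $y_{k-p-1}$ is last and $x_{k-p-1}\leadsto x_{k-1}$. So (R4) gives $\Succ(x_{k-1},e)$.
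\end{proof}

A \emph{branch} of $\rel A_n$ is an edge of $\rel T_n$ at the root, together with everything attached to its other vertices.

\begin{lemma}\label{lem:solvable}
Let $\rel A'\subseteq\rel A_n$ consist of the copy of $\rel G_\lambda$ at the root and fewer than $n-2p$ branches. Then $\Pi$ has a solution on $\rel A'$.
\end{lemma}

\begin{proof}
Choose $m$ with $2p<m\le n$ such that no retained edge at the root has value $m$. Call an edge \emph{low} if its value is less than $m$ or it does not hang at the root. Colour the vertices as in Lemma~\ref{lem:labels}. For edges of $\rel T_n$ positioned as in the rules, put
\begin{align*}
 \Succ(x,e)&\iff \val e=\val x+1\text{ and $e$ is low},\\
 \Eq(x,e,y)&\iff \val x=\val y\text{ and $x$ is low}.
\end{align*}
All other Boolean colours are false. Rules (R1), (R2), and (R5) hold since $2p<m\le n$. If $z\leadsto z'$, then $\val z'=\val z+p$ and $z'$ is low, which gives (R3). In (R4) we have $\val x=\val y=\val e-p-1$. Hence $\val e=\val x'+1$ and $x'$ is low. Since no retained edge at the root has value $m$, the edge $e$ is low as well.
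\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

We turn $\Pi$ into a template. The shapes $\rel P_a$ of its sorts are subtrees of $\rel P$. In each constraint the maps $\epsilon_1,\dots,\epsilon_k$ are injective, and inspection of the rules shows that any two images share at most one edge.

For each constraint, introduce a $k$-ary symbol $R$. Form $\rel Q_R$ from its shape $\rel Q$ by gluing on, for each $i$, a fresh copy of $\rel P$ along $\epsilon_i\colon\rel P_{a_i}\to\rel Q$. Let $\epsilon_{i,R}$ be the embedding of this copy. This is a template as in (3). Let $\rel B$ have domain $\prod_aB_a$, and put $(b^1,\dots,b^k)$ into $R^{\rel B}$ when $(b^1_{a_1},\dots,b^k_{a_k})\in\rho$.

A solution $c$ of $\Pi$ on any $\rel A$ gives the homomorphism $h\mapsto(c_a(h|_{\rel P_a}))_a$ from $\Gamma(\rel A)$ to $\rel B$. For $\rel A_n$ the converse holds too. Every vertex of $\rel A_n$ occurs at every port, within its copy of $\rel G_\lambda$. So for each $s\colon\rel P_a\to\rel A_n$ we can fix an extension $\bar s\colon\rel P\to\rel A_n$. Given $f\colon\Gamma(\rel A_n)\to\rel B$, put $c_a(s)=f(\bar s)_a$. This is a solution, since any $q\colon\rel Q\to\rel A_n$ combines with the maps $\overline{q\epsilon_i}$ to a homomorphism on $\rel Q_R$.

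Suppose that $\rel D=\Omega(\rel B)$ exists, and let $n=2p+|D|+1$. By Lemma~\ref{lem:unsolvable}, $\rel A_n\not\to\rel D$. The branches and the copy of $\rel G_\lambda$ at the root pairwise meet only in the root. So for each $d\in D$ there is a branch that, together with this copy, has no homomorphism to $\rel D$ sending the root to $d$. The copy and these at most $|D|$ branches form a structure $\rel A'\not\to\rel D$. But $\Gamma(\rel A')\to\rel B$ by Lemma~\ref{lem:solvable}, a contradiction. \qed

\section{Undecidability for digraphs}\label{sec:undecidable}

In this section, both signatures are that of digraphs. The templates we construct meet all assumptions of Theorem~\ref{thm:DKO}, except that the gadgets are forests.

\begin{theorem}\label{thm:undecidable}
It is undecidable whether a digraph Pultr template has a right adjoint. This remains so under the promise that the template satisfies the Foniok--Tardif condition, that both gadgets are forests, and that the two maps are injective with disjoint images.
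\end{theorem}

We reduce from the following problem.

\begin{theorem}[Conway \cite{Con72}]\label{thm:conway}
Consider functions $g$ from the positive integers to themselves that are given by a modulus $q$ and rationals $a_1,\dots,a_q$, with $g(n)=a_rn$ for $n\equiv r\pmod q$. It is undecidable, given $g$ and $n_0$, whether $g^k(n_0)=1$ for some $k\ge1$.
\end{theorem}

We say that $(g,n_0)$ \emph{halts} if there is such a $k$.

\subsection{Comparing distances}

A \emph{network} is a digraph $\rel H$ with positive integer weights on its arcs and disjoint nonempty sets of \emph{initial} and \emph{final} vertices. For a digraph $\rel G$, let $d_{\rel H}(\rel G)$ be the least weight of a walk from an initial to a final vertex whose pattern maps to $\rel G$, or $\infty$ if there is no such walk.

The next result is an analogue of Krob's theorem on min-plus automata \cite{Kro94}. Like the proof of that theorem in \cite{ABK11}, ours makes every faulty computation cheaper than expected. The additional difficulties are that our walks may turn back, and that they read only the directions of arcs.

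\begin{proposition}\label{prop:networks}
From $(g,n_0)$ one can compute levelled networks $\rel H_1,\rel H_2$, in which any two consecutive levels induce a forest, such that $d_i=d_{\rel H_i}$ satisfy the following.
\begin{enumerate}
\item $d_1(\rel G)\le d_2(\rel G)+1$ for all $\rel G$.
\item If $(g,n_0)$ does not halt, then $d_1(\rel G)\le d_2(\rel G)$ for all $\rel G$.
\item If $(g,n_0)$ halts, then $d_2(\rel G)<d_1(\rel G)<\infty$ for some connected non-bipartite $\rel G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m_r=g(q+r)-g(r)$. This is a positive integer, and $g(r+jq)=g(r)+jm_r$. Let $c=3q+5$.

We build a levelled digraph $\rel C$. Start with arcs $s\to\ell$, $h\to t$, and $\ell\to v_r$ for $0\le r\le q$. Attach three of the paths $\rel Z_{c,j}$ by their bottoms to each $v_r$, using each path once. Join the top of one of the three to $h$ by an arc, and call the other two \emph{spurs}. The vertices $s,\ell,h,t$ are the only ones at levels $0,1,c+3,c+4$, respectively.

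Assign vectors $\varphi\in\mathbb Z^4$ to the arcs as follows, and give all other arcs the zero vector:
\[
\begin{array}{ll}
 s\to\ell: & 2(n_0,1,0,0),\\
 h\to t: & -2(0,0,1,1),\\
 \text{last arcs of the spurs at $v_r$, $r\ge1$}: & (-r,-1,g(r),1)\ \text{ and }\ (-q,0,m_r,0),\\
 \text{last arcs of the spurs at $v_0$}: & (0,1,0,-1)\ \text{ and }\ (1,0,-1,0).
\end{array}
\]
Sums along a walk count each traversal with the same sign, whatever its direction. A \emph{run} is a walk from $s$ to $t$ that visits each of them only once. Put $z_1=z_2=h$ and $z_3=z_4=\ell$. The visits to $z_i$ cut a run into \emph{$i$-segments}. A run is \emph{valid} if, for each $i$, the sum of $\varphi_i$ on every $i$-segment is zero.

\emph{A valid run exists if and only if $(g,n_0)$ halts.} Between consecutive visits to $\{\ell,h\}$, a run stays in the part attached to one $v_r$. It adds
\[
 2(-jr-j'q,\ -j,\ jg(r)+j'm_r,\ j)\quad\text{if $r\ge1$},\qquad 2(j',j,-j',-j)\quad\text{if $r=0$},
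\]
for some integers $j,j'\ge0$. We show inductively that the partial sum of a valid run is $2(n,1,0,0)$ at each visit to $\ell$ and $2(0,0,n,1)$ at each visit to $h$, where $n=g^k(n_0)$ for some $k$, with $k\ge1$ at $h$.

An excursion that returns to its start leaves the first two or the last two coordinates unchanged, so $j=j'=0$. Passing from $\ell$ to $h$ must clear the first two coordinates. This forces $r\ge1$, $j=1$, and $n=r+j'q$, and results in $2(0,0,g(n),1)$. Passing from $h$ to $\ell$ must clear the last two. This forces $r=0$, $j=1$, and $j'=n$, and results in $2(n,1,0,0)$. Finally, the last arc requires $n=1$. Conversely, if $(g,n_0)$ halts, these choices describe a valid run that traverses the paths $\rel Z_{c,j}$ only from end to end.

\emph{The networks.} Let $K$ be the largest value of $|\varphi_i|$ over all arcs and all $i$. Let $N=c+2$ be the length of the paths $\rel Z_{c,j}$, and put $M=(N+2)K$. The network $\rel H_2$ is $\rel C$ with weight $M-1$ on $s\to\ell$ and weight $M$ elsewhere. The network $\rel H_1$ has four components. The $i$-th consists of two copies of $\rel C$, weighted by $M+\varphi_i$ and $M-\varphi_i$, and glued at $z_i$. In both networks, the copies of $s$ are initial and the copies of $t$ are final. Every cycle passes through copies of both $\ell$ and $h$, so two consecutive levels induce a forest.

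If $d_2(\rel G)$ is finite, it equals $M|w|-1$ for some run $w$ whose pattern maps to $\rel G$. Lift $w$ to the $i$-th component of $\rel H_1$, choosing the cheaper copy for each $i$-segment. The lift has weight at most $M|w|$, which proves (1). If $w$ is not valid, the inequality is strict for some $i$, which proves (2).

\emph{The halting case.} Let $w$ be the valid run described above, let $\rel G_0$ be its pattern, and put $m=M|w|$. We first show that $d_1(\rel G_0)\ge m$. Take a walk $w'$ from an initial to a final vertex in the $i$-th component of $\rel H_1$, with a homomorphism of its pattern to $\rel G_0$. This homomorphism preserves levels, so the image of $w'$ runs from the first vertex of $\rel G_0$ to the last.

Every subpath of $\rel G_0$ therefore has a \emph{crossing}: a subwalk of $w'$ whose image goes from its first vertex to its last, staying strictly inside in between. Choose a crossing of each $i$-segment. Its interior avoids the level of $z_i$, so it stays in one copy of $\rel C$, with weights $M\pm\varphi_i$ for a fixed sign. Divide the segment into \emph{pieces}, namely the traversals of the paths $\rel Z_{c,j}$ and the remaining single arcs. Inside the chosen crossing, choose a crossing of each piece $I$. We claim that it has weight at least $M|I|\pm\varphi_i(I)$.

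For a single arc this holds with equality, since outside the paths $\rel Z_{c,j}$ the vector $\varphi$ depends only on the level. Now let $I$ be a traversal. By its levels, the crossing runs from end to end within one path $\rel Z_{c,j}$ of $\rel C$. If it has $N$ steps, this path has the same pattern as $I$. It is then the path that $w$ uses, and we have equality again. If it has more steps, its weight is at least $(N+1)(M-K)=NM+K$. This proves the claim.

The chosen crossings use disjoint sets of steps, all weights are positive, and $w$ is valid. Summing over the pieces shows that $w'$ has weight at least $m$.

Finally, obtain $\rel G$ by attaching to the first vertex of $\rel G_0$ a cycle with pattern $({+}{-})^m\,{+}\,({+}{-})^m$, where $+$ and $-$ stand for forward and backward arcs. This cycle is odd. A walk with fewer than $m$ steps that uses its middle arc stays within a path spanning three levels, so it cannot rise by $c+4$. Without that arc, $\rel G$ retracts to $\rel G_0$. Hence $d_1(\rel G)\ge m$. Also $d_2(\rel G)\le m-1$, and $d_1(\rel G)$ is finite by (1).
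\end{proof}

\subsection{Marked graphs}

A \emph{marked graph} is an undirected graph whose vertices carry sets of marks from $\{0,\dots,13\}$. A \emph{weak homomorphism} preserves marks and sends adjacent vertices to adjacent or equal vertices.

We encode a marked graph $X$ as a levelled digraph $\widehat X$ using oriented paths, as in \cite{FV98}. The vertices of $X$ form level $0$. Replace each edge $xy$ by two arcs from $x$ and $y$ to a new vertex. At each vertex with mark $0$, attach an incoming arc. At each vertex with mark $j\ge1$, attach a copy of $\rel Z_{15,j+1}$ by its bottom. This encoding preserves trees and forests.

\begin{lemma}\label{lem:encode}
If $Y$ has no isolated vertices, every weak homomorphism $X\to Y$ extends to a homomorphism $\widehat X\to\widehat Y$. If $X$ is connected and uses mark $0$ and some other mark, then for any $Y$, every homomorphism $\widehat X\to\widehat Y$ restricts to a weak homomorphism.
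\end{lemma}

\begin{proof}
The first statement is immediate. In the second, $\widehat X$ is connected and spans the levels $-1,\dots,15$, so levels are preserved. Two vertices of $Y$ with a common out-neighbour are adjacent or equal, and only vertices marked $0$ have in-neighbours. A path attached for a mark $j\ge1$ stays above level $0$ after its first vertex. So it is mapped into a single attached path, which must encode the same mark.
\end{proof}

The next gadget is modelled on the use of asteroidal triples by Feder and Hell \cite{FH98}. Let $F$ be the tree with centre $o$, three legs of length $2$ ending in $b_1,b_2,b_3$, and one leg of length $3$ ending in $b_*$. Place tokens on $b_1,b_2,b_*$. Move the first token from $b_1$ to $b_3$, then the second from $b_2$ to $b_1$, and then the first from $b_3$ to $b_2$. This takes twelve steps. For $0\le i\le11$, put mark $i+1$ on the three vertices occupied after $i$ steps. Put mark $13$ on $o$.

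A \emph{swap path} is a path of length $12$ whose vertices are marked $1,2,\dots,12,1$ in order. Only one token moves at a time, and different tokens always have distance at least $2$. So a weak homomorphism from a swap path to $F$ follows a single token. Its ends can be sent to exactly the pairs
\begin{equation}\label{eq:swap}
 (b_1,b_2),\qquad(b_2,b_1),\qquad(b_*,b_*).
\end{equation}

For $n\ge0$, obtain $F_n$ from $F$ by attaching at $o$ a path $o=o_0,o_1,\dots,o_n$ and giving $o_n$ the mark $0$. Put $F_\infty=F$. The encodings are oriented trees, and $\widehat F_{n'}\to\widehat F_n$ whenever $n\le n'\le\infty$.

\subsection{Proof of Theorem~\ref{thm:undecidable}}

Take the networks of Proposition~\ref{prop:networks}. For a digraph $\rel G$, form $Y_i$ from $\rel G\times\rel H_i$ by replacing each arc with an undirected path whose length is the weight of the corresponding arc of $\rel H_i$. Call $(x,y)$ initial or final if $y$ is, and give mark $0$ to the final vertices. The distance between the initial and the final vertices of $Y_i$ is $d_i(\rel G)$.

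Obtain $X_1$ from $Y_1$ by attaching a copy of $F$, at its centre, to every initial vertex. Obtain $X_2$ from $Y_2$ as follows. For each vertex $x$ of $\rel G$, add a vertex $u_x$ with mark $1$ and join it to $(x,s)$ by a path of length $3$. For each arc $(x,x')$, join $u_x$ to $u_{x'}$ by a swap path. Put
\[
 \Lambda(\rel G)=\widehat X_1+\widehat X_2 .
\]

This is a left Pultr functor, whose gadgets are its values on a vertex and on an arc. The two maps are injective with disjoint images. The product of an arc with $\rel H_i$ is a forest, since each of its components embeds in two consecutive levels of $\rel H_i$. In the product of an arc $(x,x')$ with $\rel H_2$, the vertex $(x',s)$ is isolated, so the added paths create no cycle. Thus both gadgets are forests.

Let $\rel G$ be nonempty and put $n=d_1(\rel G)$. If $d_i(\rel G)\ge n$, then $\widehat Y_i$ maps to $\widehat F_n$ with all initial vertices sent to $o$. Indeed, for finite $n$, send a vertex at distance $j$ from the initial vertices to $o_{\min(j,n)}$. For $n=\infty$, collapse the components of $Y_i$ with an initial vertex to $o$. The encodings of the other components have at most three levels, so they map to a directed path of length $2$ in $\widehat F$.

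Since $X_1$ contains $F_n$, it follows that $\widehat X_1$ and $\widehat F_n$ are homomorphically equivalent. Moreover, $\widehat X_2\to\widehat F_n$ in each of the following two cases.
\begin{itemize}
\item[(a)] $d_2(\rel G)\ge n$. Send all $u_x$ and all swap paths to $b_*$, send the paths of length $3$ along the leg to $o$, and map $\widehat Y_2$ as above.
\item[(b)] $\rel G$ is bipartite. By (a) and Proposition~\ref{prop:networks}(1), we may assume that $d_2(\rel G)=n-1$ is finite. Send the $u_x$ to $b_1$ and $b_2$ according to a proper $2$-colouring, and extend to the swap paths by \eqref{eq:swap}. The paths of length $3$ can then end in $o_1$. Send a vertex of $Y_2$ at distance $j$ from the initial vertices to $o_{\min(j+1,n)}$.
\end{itemize}
In both cases $\Lambda(\rel G)$ is homomorphically equivalent to the tree $\widehat F_n$. Trees are bipartite, so the Foniok--Tardif condition always holds.

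\emph{Suppose that $(g,n_0)$ does not halt.} Then (a) applies to every nonempty $\rel G$. Fix $\rel B$ and let $J=\{d_1(\rel G)\mid\rel G\not\to\rel B\}$. We have $\Gamma(\rel A)\not\to\rel B$ exactly when some $\rel G\not\to\rel B$ maps to $\Gamma(\rel A)$. By adjunction,
\[
 \Gamma(\rel A)\to\rel B\iff\widehat F_n\not\to\rel A\text{ for all }n\in J .
\]
If $J$ is empty, the right side always holds. If $J$ has a largest element, possibly $\infty$, it forbids a single tree. Otherwise, it forbids $\widehat F_n$ for all finite $n$. This last condition says that some set of vertices of $\rel A$ contains the image of $o$ under every homomorphism $\widehat F\to\rel A$, is closed under having a common out-neighbour, and contains no head of an arc. In each case we have a colouring problem whose sorts, if any, have shape $\rel V_1$. Lemma~\ref{lem:base} provides $\Omega(\rel B)$.

\emph{Suppose that $(g,n_0)$ halts.} Take $\rel G$ from Proposition~\ref{prop:networks}(3). Mark $13$ does not occur in $X_2$, so $\widehat F_n\not\to\widehat X_2$ by Lemma~\ref{lem:encode}.

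Assume that $\widehat X_2\to\widehat F_n$. All $u_x$ lie in one component of $X_2$, which uses the marks $0$ and $1$. This component thus has a weak homomorphism to $F_n$. As $\rel G$ is connected and not bipartite, \eqref{eq:swap} forces every $u_x$ to $b_*$. Some $u_x$ is within distance $d_2(\rel G)+3<n+3$ of a vertex marked $0$. But $b_*$ has distance $n+3$ from the only such vertex of $F_n$, a contradiction.

Hence neither of $\widehat X_1,\widehat X_2$ maps to the other, and by Lemma~\ref{lem:join} there is no right adjoint. The template therefore has a right adjoint exactly when $(g,n_0)$ does not halt, and Theorem~\ref{thm:conway} completes the proof. \qed

\section{Conclusion}

No decidable condition characterises the central Pultr functors with a right adjoint, even for digraphs. We also know the role of each assumption of Theorem~\ref{thm:DKO}. Injectivity is not needed. Overlaps of one edge can destroy the right adjoint, and this happens precisely for the vertex gadgets that are not stratified. Replacing trees by forests makes the problem undecidable.

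Theorem~\ref{thm:dichotomy} classifies vertex gadgets rather than individual templates, and the condition of Theorem~\ref{thm:positive} is not necessary for a single template. For instance, it fails for the fourth iterate of the arc graph, which has a right adjoint by composition. The proof of Theorem~\ref{thm:undecidable}, in turn, relies on disconnected gadgets. We do not know whether the existence of a right adjoint is decidable for tree templates in arbitrary signatures.

\end{document}
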